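\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[top=35mm, bottom=35mm, left=32mm, right=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\R}{\mathcal R}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Discrete spectrum, regularity and the conjugacy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ergodic system with discrete spectrum is determined by its group of eigenvalues $\Lambda$. We study the classification of its strictly ergodic models up to topological conjugacy. For models on the Cantor set, conjugacy is Borel if and only if $\Lambda$ is a minimax group. For every other $\Lambda$ it is complete analytic, already among null systems. We give a complete invariant for all strictly ergodic Cantor systems with discrete spectrum, and deduce that their conjugacy problem is equivalent to the one for null systems and strictly simpler than the one for all Cantor minimal systems. On general compact metric spaces, the complexity is the same for all infinite spectra and is attained by regular extensions of the rotation. In particular, the regular extensions of any one irrational rotation have a complete analytic conjugacy relation and are not classifiable by countable structures.
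\end{abstract}
\maketitle

\section{Introduction}

The Halmos--von Neumann Theorem \cite{HV} classifies ergodic systems with discrete spectrum by a single invariant, the countable group $\Lambda$ of eigenvalues. The same invariant classifies minimal equicontinuous systems up to topological conjugacy. These are, however, only the simplest of the strictly ergodic systems with discrete spectrum. Sturmian subshifts, regular Toeplitz flows and many models of quasicrystals are others.

With a view to classifying this larger family, Garc\'ia-Ramos, J\"ager and Ye \cite{GJY} completed the following hierarchy of minimal systems, building on \cite{LTY,DG,FGJO} among other work. Here $\pi_{eq}$ is the map onto the maximal equicontinuous factor.

\medskip
Equicontinuous $\Rightarrow$ null $\Rightarrow$ tame

$\Rightarrow$ diam-mean equicontinuous ($\pi_{eq}$ is regular)

$\Rightarrow$ mean equicontinuous and frequently stable ($\pi_{eq}$ is isomorphic and almost 1-1)

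$\Rightarrow$ mean equicontinuous ($\pi_{eq}$ is isomorphic)

$\Rightarrow$ strictly ergodic with discrete spectrum.
\medskip

The hierarchy sorts the systems into classes, but does not say when two of them are conjugate. The purpose of this paper is to find out how far down the list a theorem of Halmos--von Neumann type can reach.

The standard way to make such a question precise is Borel reducibility. Answering a question of Gao \cite{B}, Deka, Kasprzak, Kunde, Kwietniak and Garc\'ia-Ramos \cite{DKKKG} proved that conjugacy of Cantor minimal systems is complete analytic, and so not Borel. Dai, Deng, Shi, Wu and Yang \cite{DDSWY} showed that it is Borel bireducible with isomorphism of countable graphs. For pointed Cantor minimal systems conjugacy is Borel \cite{Kaya}. Outside dimension zero, classification by countable structures fails for pointed minimal systems \cite{LP} and for minimal homeomorphisms of the torus \cite{P}; see also \cite{MC}. These theorems impose no spectral condition. With discrete spectrum one might expect a much better situation, because every conjugacy is then, measurably, a translation of a compact abelian group.

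Our first result locates the boundary exactly. \emph{Conjugacy of the strictly ergodic Cantor systems with discrete spectrum $\Lambda$ is Borel if and only if $\Lambda$ is a minimax group. Otherwise it is complete analytic, even among null systems} (Theorem~\ref{t.dichotomy}). Thus Borel classification already fails at the second step of the hierarchy. It survives for finitely generated spectra and for $p$-adic odometers, and it fails for the universal odometer. This also gives a short new proof of the conjugacy theorem of \cite{DKKKG}, in which all the systems have zero sequence entropy.

We then let $\Lambda$ vary and give a complete invariant for all strictly ergodic Cantor systems with discrete spectrum (Theorem~\ref{t.invariant}). It has two consequences. \emph{The conjugacy problem for the whole class reduces to the one for null systems} (Theorem~\ref{t.null}), so all steps of the hierarchy after the first are equally hard. On the other hand, \emph{graph isomorphism does not reduce to it} (Theorem~\ref{t.graphs}). By \cite{DDSWY}, it is therefore strictly simpler than conjugacy of all Cantor minimal systems.

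For arbitrary compact metric spaces the dependence on the spectrum disappears. \emph{For any infinite $\Lambda$ and $\Lambda'$, conjugacy of all strictly ergodic systems with discrete spectrum $\Lambda'$ reduces to conjugacy of the diam-mean equicontinuous systems with spectrum $\Lambda$} (Theorem~\ref{t.universal}). Hence the latter relation is always complete analytic and never classifiable by countable structures (Corollary~\ref{c.general}).

In summary, conjugacy behaves as follows.

\medskip
\begin{center}
\begin{tabular}{l|l}
equicontinuous & classified by $\Lambda$\\
Cantor, $\Lambda$ minimax & Borel\\
Cantor, $\Lambda$ not minimax & complete analytic, already for null systems\\
Cantor, all $\Lambda$ together & strictly below graph isomorphism\\
compact metric, $\Lambda$ infinite & complete analytic, not below graph isomorphism
\end{tabular}
\end{center}
\medskip

Several of our tools have predecessors. Describing almost automorphic systems by functions on a group is classical \cite{D}, and algebras of sets serve as invariants in \cite{Kaya}. Coding ill-founded trees by cosets in inverse limits of countable groups is a known method; see Solecki \cite{So}, and \cite{FRW} for its use in ergodic theory. The passage to free abelian groups in Section~4 is a form of Mackey--Hjorth induction \cite{Gao}, and Theorem~\ref{t.graphs} uses the method of pinned names \cite{Kan,LZ}.

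The paper is organized as follows. Section~2 translates conjugacy into a question about algebras of functions on a group. Section~3 proves the dichotomy for Cantor systems with a given spectrum. Section~4 contains the complete invariant and its consequences. Section~5 treats general compact metric spaces.

\section{Preliminaries}

We write $\T=\mathbb R/\Z$, and $\|t\|$ for the distance from $t\in\T$ to $0$. On $\T^k$ we use the maximum of the coordinate distances. The letters $\Lambda,\Lambda'$ denote countably infinite subgroups of $\T$.

\subsection{Topological dynamics}

A \textbf{topological dynamical system (t.d.s.)} is a homeomorphism $T$ of a compact metric space $X$. It is \textbf{strictly ergodic} if it is minimal and has only one invariant probability measure $\mu_X$. Its \textbf{spectrum} is then the group of $\lambda\in\T$ such that $e^{2\pi i\lambda}$ is an eigenvalue on $L^2(\mu_X)$. The spectrum is \textbf{discrete} if the eigenfunctions span $L^2(\mu_X)$.

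A t.d.s. is \textbf{null} if its topological sequence entropy vanishes along every sequence. For a minimal t.d.s., $\pi_{eq}$ is \textbf{regular} if almost every fibre is a singleton. By \cite{GJY} this is equivalent to diam-mean equicontinuity.

\subsection{Borel complexity}

Let $\mathcal K$ be the space of non-empty closed shift-invariant subsets of $([0,1]^\N)^\Z$, with the Vietoris topology. Every t.d.s. is conjugate to an element of $\mathcal K$, and every zero-dimensional one to a subset of $(\{0,1\}^\N)^\Z$. We use the following classes.
\begin{itemize}
\item $\D\subset\mathcal K$ consists of the infinite strictly ergodic systems with discrete spectrum, and $\D_0$ of those contained in $(\{0,1\}^\N)^\Z$.
\item $\D(\Lambda)$ and $\D_0(\Lambda)$ are the subclasses with spectrum $\Lambda$.
\item $\R(\Lambda)$ consists of the systems in $\D(\Lambda)$ for which $\pi_{eq}$ is regular.
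\end{itemize}
The first four classes are Borel. Indeed, minimality is a Borel condition, and unique ergodicity says that the oscillation of the ergodic averages of countably many test functions tends to zero. The measure $\mu_X$ and the spectral measures of the test functions are then Borel in $X$, and their atoms have Borel enumerations by the Lusin--Novikov Theorem \cite[18.10]{Ke}.

An equivalence relation $E$ is \textbf{Borel reducible} to $E'$ if there is a Borel map $h$ with $xEy\Leftrightarrow h(x)E'h(y)$. It is \textbf{classifiable by countable structures} if it is Borel reducible to isomorphism of countable graphs.

Conjugacy is an analytic relation on $\mathcal K$. We call it \textbf{complete analytic} on a class $\mathcal C$ if every analytic set is the preimage of the conjugacy relation under a Borel map into $\mathcal C\times\mathcal C$. It suffices to check this for the set of trees on $\N$ that have an infinite branch \cite[27.1]{Ke}.

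\subsection{Models as algebras of functions}

Let $Z$ be the compact dual of the discrete group $\Lambda$, with Haar measure $\nu$. We regard each $\lambda\in\Lambda$ as a homomorphism $Z\to\T$, and let $\theta\in Z$ be given by $\lambda(\theta)=\lambda$. By the Halmos--von Neumann Theorem, every system in $\D(\Lambda)$ is measurably isomorphic to the rotation of $Z$ by $\theta$.

Put $\tau_zf(x)=f(x-z)$. An \textbf{algebra} will mean a closed unital subalgebra of real $L^\infty(Z)$ that is invariant under $\tau_{\pm\theta}$. We identify sets with their indicator functions.

For a sequence $F=(f_i)$ of measurable functions $Z\to[0,1]$, let $\A_F$ be the algebra it generates. Define
\[
\phi_F(x)=\big(f_i(x+n\theta)\big)_{i\in\N,\,n\in\Z},\qquad X_F=\operatorname{supp}\,(\phi_F)_*\nu .
\]
Then $X_F\in\mathcal K$ is a Borel function of $F\in L^1(Z)^\N$. Composition with $\phi_F$ is an equivariant isometric isomorphism from $C(X_F)$ onto $\A_F$.

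We call $F$ a \textbf{model} if $X_F$ is uniquely ergodic and $\phi_F$ is a measurable isomorphism. The invariant measure of $X_F$ has full support, so in this case $X_F\in\D(\Lambda)$. Every $X\in\D(\Lambda)$ equals $X_F$ for some model $F$.

\begin{lem}\label{l.translate}
Let $F,F'$ be models. Then $X_F$ and $X_{F'}$ are conjugate if and only if $\tau_z\A_F=\A_{F'}$ for some $z\in Z$. Moreover, there is a Borel assignment of a model $F$ with $X_F=X$ to each $X\in\D(\Lambda)$.
\end{lem}

\begin{proof}
A conjugacy preserves the unique invariant measures. It therefore induces an automorphism of $(Z,\nu)$ commuting with the rotation. This automorphism multiplies each eigenfunction by a constant, so it is a translation. The converse follows from Gelfand duality.

For $X\in\D(\Lambda)$, the same argument shows that the sequences $F$ with $(\phi_F)_*\nu=\mu_X$ are exactly the translates of one model. The Borel set of such pairs $(X,F)$ thus has compact sections, and it has a Borel uniformization by \cite[28.8]{Ke}.
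\end{proof}

We say that $W\subset Z$ has \textbf{polynomially many patterns} if, for finite $I\subset Z$, the number of sets $\{w\in I:x+w\in W\}$ with $x\in Z$ is bounded by a polynomial in $|I|$.

\begin{lem}\label{l.regular}
Suppose that $C(Z)\subset\A_F$ and that each $f_i$ is continuous at almost every point. Then $F$ is a model and $X_F\in\R(\Lambda)$. If in addition each $f_i$ is the indicator of a set with polynomially many patterns, then $X_F$ is a null system in $\D_0(\Lambda)$.
\end{lem}

\begin{proof}
The inclusion $C(Z)\subset\A_F$ gives a factor map $\pi:X_F\to Z$ with $\pi\circ\phi_F=\mathrm{id}$ almost everywhere. Any $\xi\in X_F$ is a limit of points $\phi_F(x_j)$ with $\pi\phi_F(x_j)=x_j$, and then $x_j\to\pi(\xi)$. So if $\phi_F$ is continuous at $\pi(\xi)$, we get $\xi=\phi_F(\pi(\xi))$. Hence almost every fibre of $\pi$ is a singleton. It follows that $X_F$ is strictly ergodic, that $\phi_F$ is an isomorphism, and that $\pi=\pi_{eq}$.

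Under the additional hypothesis, a clopen partition of $X_F$ has only polynomially many names along a finite set of times. Hence $X_F$ is null.
\end{proof}

The \textbf{essential boundary} $\partial^*W$ is the set of points all of whose neighbourhoods meet both $W$ and its complement in positive measure. Suppose that $\A_F$ is generated by indicators and that $W\in\A_F$. Then $W$ corresponds to a clopen subset of $X_F$, so it is a finite Boolean combination of $\theta$-translates of the generators. Consequently,
\begin{equation}\label{e.boundary}
\partial^*W\text{ is covered by the boundaries of finitely many such translates.}
\end{equation}

\subsection{Cuts}

\begin{defn}
Let $J\subset\Lambda$ generate $\Lambda$. A \textbf{family of cuts} $C=(C_\lambda)_{\lambda\in J}$ consists of countable dense sets $C_\lambda\subset\T$ with $C_\lambda+\lambda=C_\lambda$. We let $\A(C)$ be the algebra generated by the \textbf{slabs} $\{x:\lambda(x)\in[a,b)\}$, where $\lambda\in J$ and $a,b\in C_\lambda$ are distinct.
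\end{defn}

If $\lambda$ has finite order, its slabs are clopen. Otherwise the boundary and the essential boundary of a slab both equal the null set $\{\lambda=a\}\cup\{\lambda=b\}$. Slabs have polynomially many patterns, and $C(Z)\subset\A(C)$ because the sets $C_\lambda$ are dense. By Lemma~\ref{l.regular}, $\A(C)$ defines a null system in $\D_0(\Lambda)$. Note also that
\[
\tau_z\A(C)=\A(C+z),\qquad\text{where }(C+z)_\lambda=C_\lambda+\lambda(z).
\]

\begin{lem}\label{l.cuts}
Let $\lambda$ have infinite order, and suppose that $\A(C)$ contains a $\lambda$-slab with endpoint $a$. Then there are $\mu\in J$, $c\in C_\mu$ and non-zero integers $k,l$ with $k\mu=l\lambda$ and $kc=la$. They can be chosen so that $c=a$ if $\mu=\lambda$.
\end{lem}

\begin{proof}
By \eqref{e.boundary}, the coset $\{\lambda=a\}$ is covered by finitely many cosets $\{\mu=c\}$, with $\mu\in J$ of infinite order and $c\in C_\mu$. One of them meets it in a set of positive relative Haar measure. Then $\ker\lambda\cap\ker\mu$ has finite index in $\ker\lambda$. By duality $k\mu=l\lambda$ with $k\ne0$, and $l\neq0$ since $\mu$ has infinite order. Now evaluate $\lambda$ and $\mu$ at a common point of the two cosets.
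\end{proof}

\section{Characterization of the spectra with Borel conjugacy relation}

In this section we determine for which $\Lambda$ conjugacy is Borel on $\D_0(\Lambda)$. The relevant condition is the following.

\begin{defn}
The group $\Lambda$ is \textbf{minimax} if there are a finitely generated subgroup $\Lambda_0$ and an integer $N\ge1$ such that every $\lambda\in\Lambda$ satisfies $N^k\lambda\in\Lambda_0$ for some $k$.
\end{defn}

For subgroups of $\T$ this agrees with the usual notion from group theory.

\subsection{Minimax groups}

\begin{lem}\label{l.chain}
If a minimax group $\Lambda$ is the union of subgroups $\Lambda_1\subset\Lambda_2\subset\cdots$, then $[\Lambda_{n+1}:\Lambda_n]<\infty$ for all large $n$.
\end{lem}

\begin{proof}
The torsion group $\Lambda/\Lambda_0$ involves only finitely many primes $p$. It has only finitely many elements of each order $p$, because $\Lambda_0/p\Lambda_0$ and the $p$-torsion of $\T$ are finite. Hence this group, and each of its subgroups, is the sum of a finite group and finitely many Pr\"ufer groups \cite[Theorem 25.1]{Fu}.

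For large $n$ we have $\Lambda_0\subset\Lambda_n$, and the number of Pr\"ufer summands of $\Lambda_n/\Lambda_0$ is constant. From then on these groups have the same divisible part, which has finite index in each of them.
\end{proof}

\begin{prop}\label{p.borel}
If $\Lambda$ is minimax, then conjugacy is Borel on $\D_0(\Lambda)$.
\end{prop}

\begin{proof}
Let $X,X'\in\D_0(\Lambda)$. By Lemma~\ref{l.translate}, their clopen sets give sequences $(u_i)$ and $(v_i)$ of indicators on $Z$, depending in a Borel way on $X$ and $X'$. For $s=(a_1,b_1,\dots,a_n,b_n)\in\N^{2n}$ put
\[
Z_s=\{z:\tau_zu_i=v_{a_i}\text{ and }\tau_zu_{b_i}=v_i\text{ for all }i\le n\},\qquad Y_n=\bigcup_{s\in\N^{2n}}Z_s .
\]
The sets $Y_n$ decrease, and $X,X'$ are conjugate if and only if $\bigcap_nY_n\neq\emptyset$.

Let $\Lambda_n$ be generated by the Fourier supports of $u_i$ and $v_i$, $i\le n$. These groups increase to $\Lambda$. Since $Z$ is abelian, a function and its translates have the same stabilizer. So each $Z_s$ with $s\in\N^{2n}$ is either empty or a coset of the annihilator $\Lambda_n^\perp$.

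We claim that $\bigcap_nY_n\ne\emptyset$ if and only if
\begin{equation}\label{e.criterion}
\forall n\ \exists s\in\N^{2n}\ \forall k\ge n\ \exists s'\in\N^{2k}:\quad Z_s\cap Z_{s'}\ne\emptyset .
\end{equation}
Necessity is clear. Assume \eqref{e.criterion}. By Lemma~\ref{l.chain} we can fix $n$ such that $\Lambda_k^\perp$ has finite index in $\Lambda_n^\perp$ for all $k\ge n$. Take $s$ as in \eqref{e.criterion}. Then $Z_s\cap Y_k$ is a non-empty finite union of cosets of $\Lambda_k^\perp$. These compact sets decrease, so they have a common point.

Finally, by compactness of $Z$, the condition $Z_s\cap Z_{s'}\neq\emptyset$ is closed in the $L^1$ topology on the finitely many functions involved. Hence \eqref{e.criterion} is Borel.
\end{proof}

\subsection{Groups of infinite rank}

Let $G_n$ be the free abelian group with basis $\{e_s:s\in\N^n\}$, for $n\geq0$. Define $\rho:G_{n+1}\to G_n$ by $\rho(e_s)=e_{s|n}$. Given a non-empty tree $\mathcal T$ on $\N$ and $i\in\{0,1\}$, let $G_n^i$ be the set of integer combinations of $\{e_s:s\in\mathcal T\cap\N^n\}$ whose coefficients sum to $i$.

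\begin{lem}\label{l.tree}
If $\beta$ is an infinite branch of $\mathcal T$, then $G^0_n+e_{\beta|n}=G_n^1$ for all $n$. Conversely, if there are $g_n\in G^1_n$ with $\rho(g_{n+1})=g_n$ for all $n\ge1$, then $\mathcal T$ has an infinite branch.
\end{lem}

\begin{proof}
The first statement is immediate. For the second, $g_1\ne0$, and every node with non-zero coefficient in $g_n$ has a child with non-zero coefficient in $g_{n+1}$.
\end{proof}

Put $\Lambda^*=\{t\in\T:kt\in\Lambda\text{ for some }k\ge1\}$. This is a countable group containing $\Q/\Z$, and $\T/\Lambda^*$ is a $\Q$-vector space of uncountable dimension.

\begin{prop}\label{p.rank}
If $\Lambda$ has infinite torsion-free rank, then conjugacy is complete analytic on the null systems in $\D_0(\Lambda)$.
\end{prop}

\begin{proof}
Take independent elements $\lambda_0,\lambda_1,\dots$ of infinite order in $\Lambda$, and put $\mu_n=\lambda_n-\lambda_{n+1}$. Call the $\lambda_n$ and $\mu_n$ \emph{special}. No two special elements have a common non-zero multiple.

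Realize all the $e_s$, together with one more element $c$, as points of $\T$ that are linearly independent in $\T/\Lambda^*$. Let $D\subset\T$ be the preimage of the $\Q$-span of the $e_s$. This group is countable and divisible. Moreover, $kt\in D$ with $k\neq0$ implies $t\in D$.

Given $\mathcal T$, define two families of cuts $C^0,C^1$, with $J=\Lambda$, by
\begin{align*}
C^i_{\lambda_n}&=D\cup\big(c+G^i_n+\Z\lambda_n\big),\\
C^i_{\mu_n}&=D\cup\big(c+(\rho-\mathrm{id})G^i_{n+1}+\Z\mu_n\big),
\end{align*}
and $C^i_\lambda=D$ if $\lambda$ is not special. List all slabs that can occur for some tree, and replace those that do not occur for $\mathcal T$ by the empty set. This gives two null systems in $\D_0(\Lambda)$ that are Borel functions of $\mathcal T$. We show that they are conjugate exactly when $\mathcal T$ has an infinite branch.

Let $\beta$ be such a branch. Since $D$ is divisible, the assignment $\lambda_n\mapsto e_{\beta|n}$ extends to a homomorphism $\Lambda\to D$, that is, to a point $z\in Z$. By Lemma~\ref{l.tree} we have $C^0+z=C^1$, so the systems are conjugate.

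Conversely, suppose that $\tau_z\A(C^0)=\A(C^1)$. Let $\lambda$ be special and $a\in C^0_\lambda$, and apply Lemma~\ref{l.cuts} to the endpoint $a+\lambda(z)$. The resulting $\mu$ is either $\lambda$ itself or not special. In the second case $a+\lambda(z)\in D$. In both cases
\[
a+\lambda(z)\in C^1_\lambda\subset D\cup(c+D).
\]
Taking $a=0$ and $a=c$, we obtain first $\lambda(z)\in D$ and then $c+\lambda(z)\in C^1_\lambda\setminus D$. Hence there are $g_n\in G_n^1$ and $g'_{n+1}\in G^1_{n+1}$ such that, modulo $\Lambda^*$,
\[
\lambda_n(z)\equiv g_n,\qquad g_n-g_{n+1}\equiv\mu_n(z)\equiv\rho(g'_{n+1})-g'_{n+1}.
\]
By independence, $g'_{n+1}=g_{n+1}$ and $g_n=\rho(g_{n+1})$. Lemma~\ref{l.tree} now gives a branch.
\end{proof}

\subsection{Groups of finite rank}

\begin{prop}\label{p.primes}
If $\Lambda$ has finite torsion-free rank and is not minimax, then conjugacy is complete analytic on the null systems in $\D_0(\Lambda)$.
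\end{prop}

\begin{proof}
Choose a free subgroup $\Lambda_0$, with basis $\lambda_1,\dots,\lambda_r$ (possibly $r=0$), such that $\Lambda/\Lambda_0$ is torsion. As $\Lambda$ is not minimax, there are distinct primes $p_j$ and elements $\chi_j\in\Lambda$ of order $p_j$ modulo $\Lambda_0$, for $j\in\N$. Write $p_j\chi_j=\sum_in_{ji}\lambda_i$.

\medskip\noindent\emph{Coordinates.}
For $x\in Z$, let $t_i(x)\in[0,1)$ represent $\lambda_i(x)$, and define $d_j(x)\in\Z/p_j\Z$ by
\[
\chi_j(x)=\frac1{p_j}\Big(\sum_in_{ji}t_i(x)+d_j(x)\Big)\pmod 1.
\]
The map $d=(d_j)$ takes values in $K=\prod_j\Z/p_j\Z$. It is continuous off the sets $\{\lambda_i=0\}$, and
\begin{equation}\label{e.carry}
d(x+w)=d(x)+d(w)+\gamma(\epsilon),\qquad\gamma(\epsilon)=\Big(\sum_in_{ji}\epsilon_i\Big)_j,
\end{equation}
where $\epsilon_i\in\{0,1\}$ is the integer part of $t_i(x)+t_i(w)$. In particular $\epsilon=0$ when $w\in\Lambda_0^\perp$.

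On $\Lambda_0^\perp$, the map $d$ is the homomorphism dual to the embedding $\bigoplus_j\Z/p_j\Z\to\Lambda/\Lambda_0$, so it is continuous, surjective and open. It follows that $(t,d)$ maps $Z$ onto $[0,1)^r\times K$ and that $d_*\nu$ is Haar measure. Let $\Delta\subset K$ be the group generated by $d(\theta)$ and the finitely many elements $\gamma(\epsilon)$.

Partition $\N$ into sets $S_0,S_1,\dots$, each containing infinitely many even and infinitely many odd numbers. Put $K_n=\prod_{j\in S_n}\Z/p_j\Z$, and let $\Delta_n$ be the projection of $\Delta$ to $K_n$. The group $K_n$ is uncountable and its torsion subgroup is countable. So we may embed $G_n$ in $K_n$ with $G_n\cap\Delta_n=\{0\}$. Let $d^n:Z\to K_n\times K_{n+1}$ be the corresponding projection of $d$.

\medskip\noindent\emph{Windows.}
For $y,a\in K_n\times K_{n+1}$, let $j(y,a)$ be the least index at which they differ, with $j(a,a)=\infty$. Define
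\[
W_n(a)=\{x\in Z: j(d^n(x),a)\text{ is finite and even}\}.
\]
Its boundary is contained in the null set $\{d^n=a\}\cup\bigcup_i\{\lambda_i=0\}$. Moreover,
\begin{equation}\label{e.singular}
\{x:d^n(x)=a,\ t(x)\in(0,1)^r\}\subset\partial^*W_n(a).
\end{equation}
Indeed, adding a small element of $\Lambda_0^\perp$ to such an $x$, we can change a single digit $d_j$ with $j\in S_n$ large. The result is an interior point of $W_n(a)$ or of its complement, according to the parity of $j$.

The set $W_n(a)$ has polynomially many patterns. To see this, let $I\subset Z$ be finite. As $x$ varies, the list of the vectors $\epsilon$ in \eqref{e.carry}, for $w\in I$, takes at most $(|I|+1)^r$ values. Fix this list. Then $x+w\in W_n(a)$ means that $j(d^n(x),a_w)$ is finite and even, for certain points $a_w$ not depending on $x$. Let $w_0$ maximize $j(d^n(x),a_w)$, and call the maximum $j_0$. Then
\[
j(d^n(x),a_w)=\min\{j_0,\,j(a_{w_0},a_w)\}\qquad(w\in I).
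\]
So the pattern is determined by $w_0$, by the set $\{w:j(a_{w_0},a_w)<j_0\}$, and by whether $j_0$ is finite and even. This leaves at most $2|I|(|I|+1)$ possibilities.

\medskip\noindent\emph{The reduction.}
Let $C_\lambda=\Lambda^*$ for all $\lambda\in\Lambda$. Given a tree $\mathcal T$ and $i\in\{0,1\}$, put
\[
E^i_n=\{(\rho(g),g):g\in G^i_{n+1}\}\subset K_n\times K_{n+1}.
\]
Let $\A^i$ be generated by $\A(C)$ and all $W_n(a)$ with $n\ge0$ and $a\in E_n^i$. By Lemma~\ref{l.regular} we obtain two null systems in $\D_0(\Lambda)$. As before, they are Borel functions of $\mathcal T$.

If $\beta$ is an infinite branch, choose $z\in\Lambda_0^\perp$ such that the $K_n$-component of $d(z)$ is $e_{\beta|n}$ for all $n$. Every $\lambda(z)$ lies in $\Q/\Z$, so $C+z=C$. Also $W_n(a)+z=W_n(a+d^n(z))$ and $E^0_n+d^n(z)=E^1_n$. Hence $\tau_z\A^0=\A^1$.

Conversely, suppose that $\tau_z\A^0=\A^1$, and fix $n$. As $0\in E_n^0$, we have $W_n(0)+z\in\A^1$. By \eqref{e.boundary} and \eqref{e.carry}, the essential boundary of this set is covered by finitely many sets of the following two kinds:
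\[
\{\mu=c\}\text{ with $\mu$ of infinite order},\qquad\{d^m\in E^1_m+(\Delta_m\times\Delta_{m+1})\}.
\]
We choose $x$ with $d^n(x)=0$ as follows. Each $\mu$ above has a non-zero multiple in $\Lambda_0$. So for almost every value of $t(x)\in(0,1)^r$, the point $x+z$ avoids the sets of the first kind; fix such a value. For each $k\notin\{n,n+1\}$, choose the $K_k$-component of $d(x)$ so that the $K_k$-component of $d(x+z)$ avoids the countable set $G_k+\Delta_k$. Then $x+z$ also avoids the sets of the second kind with $m\ne n$.

By \eqref{e.singular}, $x+z$ lies in the essential boundary, so it belongs to the set with $m=n$. Using \eqref{e.carry}, we find $g_{n+1}\in G^1_{n+1}$ with
\[
d^n(z)\in(\rho(g_{n+1}),g_{n+1})+(\Delta_n\times\Delta_{n+1}).
\]
This holds for every $n$. Comparing $K_n$-components for $n\geq1$ gives $g_n-\rho(g_{n+1})\in G_n\cap\Delta_n=\{0\}$. By Lemma~\ref{l.tree}, $\mathcal T$ has an infinite branch.
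\end{proof}

The three propositions together give the main result of the section.

\begin{thm}\label{t.dichotomy}
Let $\Lambda$ be a countably infinite subgroup of $\T$.
\begin{itemize}
\item[(i)] If $\Lambda$ is minimax, then conjugacy is Borel on $\D_0(\Lambda)$.
\item[(ii)] If $\Lambda$ is not minimax, then conjugacy is complete analytic on the null systems in $\D_0(\Lambda)$.
\end{itemize}
\end{thm}

\begin{rem}
The strictly ergodic Cantor models of an odometer thus have a Borel conjugacy relation exactly when only finitely many primes divide its periods. Part (ii) has no analogue for subshifts, where conjugacy is a countable Borel equivalence relation. Our results do not address the question of Sabok and Tsankov \cite{ST} whether conjugacy of Toeplitz subshifts is hyperfinite.
\end{rem}

\section{Classification of Cantor systems with discrete spectrum}

In this section the spectrum is allowed to vary. We first construct a complete invariant on $\D_0$, and then use it to compare $\D_0$ with null systems and with countable graphs.

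\subsection{A complete invariant}

Let $\mathcal M$ be the compact space of shift-invariant probability measures on $(\{0,1\}^2)^\Z$. For measurable $U,V\subset Z$, the \textbf{label} $\ell(U,V)\in\mathcal M$ is the law of the process
\[
\big(1_U(x+n\theta),1_V(x+n\theta)\big)_{n\in\Z}.
\]
The \textbf{type} of $U$ is $\ell(U,U)$. A label determines the types of both sets. If $U$ has type $\sigma$, let $\Lambda_\sigma$ be the group generated by the Fourier support of $1_U$. This support is the set of atoms of the spectral measure of $1_U$, so it depends only on $\sigma$.

\begin{lem}\label{l.types}
Two subsets of $Z$ have the same type if and only if they are translates modulo null sets. If $U$ has type $\sigma$, then $U+z$ depends only on the image of $z$ in $\widehat{\Lambda_\sigma}$. This image and the label $\ell(U,U+z)$ determine each other by a rule that depends only on $\sigma$.
\end{lem}

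\begin{proof}
The process of $U$ generates the factor $\widehat{\Lambda_\sigma}$ of $Z$. Automorphisms of the rotation on this factor are translations. So $\sigma$ determines $U$, as a subset of $\widehat{\Lambda_\sigma}$, up to translation. This gives all the assertions except the recovery of $z$.

For that, note that the label determines the sequence $n\mapsto\nu(U\cap(U+z+n\theta))$. Its Fourier--Bohr coefficients are the numbers $|\widehat{1_U}(\lambda)|^2e^{2\pi i\lambda(z)}$.
\end{proof}

For a label $r=\ell(U,U+z)$, we write $\delta(r)\in\widehat{\Lambda_\sigma}$ for the image of $z$.

Let $X\in\D_0$. Using a model, view its clopen sets as subsets of the group $Z$ modulo null sets. Their labels can be computed from $\mu_X$, so they do not depend on the model. The first part of the invariant is the countable set
\[
L(X)=\{\ell(U,V):U,V\subset X\text{ clopen}\}.
\]
The following objects depend only on $L=L(X)$.
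\begin{itemize}
\item $A$ is the set of types that occur.
\item For $\sigma\in A$, $H_\sigma$ is the free abelian group on the labels in $L$ that join two sets of type $\sigma$. We extend $\delta$ to a homomorphism $H_\sigma\to\widehat{\Lambda_\sigma}$.
\item $I_L$ is the countable set of triples $(r,u,v)$, where $r\in L$ joins distinct types $\sigma,\sigma'$, and $u\in H_\sigma$, $v\in H_{\sigma'}$.
\item $\Gamma_L=\prod_{\sigma\in A}H_\sigma$ is an abelian Polish group. It acts on $I_L$ by $(r,u,v)\mapsto(r,u+w_\sigma,v+w_{\sigma'})$, and hence continuously on $2^{I_L}$.
\end{itemize}

Fix an enumeration of the clopen subsets of $(\{0,1\}^\N)^\Z$. It induces one for $X$; let $U_\sigma$ be the first set of type $\sigma$. For $u\in H_\sigma$ put $U_{\sigma,u}=U_\sigma+\delta(u)$. By Lemma~\ref{l.types}, every clopen set of $X$ has this form. The second part of the invariant is
\[
M(X)=\{(r,u,v)\in I_L:U_{\sigma,u}\text{ and }U_{\sigma',v}\text{ are clopen in $X$, with label }r\}.
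\]

Both parts have Borel enumerations. Indeed, $U_{\sigma,u}$ equals a given clopen set $V$ of type $\sigma$ exactly when $\delta(u)=\delta(\ell(U_\sigma,V))$. By the proof of Lemma~\ref{l.types}, this amounts to countably many equations between Fourier--Bohr coefficients, taken at the atoms of the spectral measure of $\sigma$.

\begin{thm}\label{t.invariant}
Two systems $X,X'\in\D_0$ are conjugate if and only if $L(X)=L(X')$ and the sets $M(X)$, $M(X')$ lie in the same orbit of $\Gamma_{L(X)}$.
\end{thm}

\begin{proof}
Suppose that the systems are conjugate, and identify them. The sets of labels agree, and only the base sets $U_\sigma$ and $U'_\sigma$ may differ. We have $U_\sigma=U'_\sigma+\delta(w_\sigma)$ for some $w_\sigma\in H_\sigma$. Then $U_{\sigma,u}=U'_{\sigma,u+w_\sigma}$, so $w=(w_\sigma)$ carries $M(X)$ to $M(X')$.

Conversely, let $w$ carry $M(X)$ to $M(X')$. There are at least two types, so $M(X)$ records which of the sets $U_{\sigma,u}$ are clopen. Thus $U_{\sigma,u}$ is clopen in $X$ if and only if $U'_{\sigma,u+w_\sigma}$ is clopen in $X'$.

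This correspondence preserves labels. For distinct types this is the hypothesis. For equal types it holds because $\ell(U_{\sigma,u},U_{\sigma,v})$ depends only on $\sigma$ and $\delta(v-u)$. Since the invariant measures have full support, the label of two clopen sets decides whether $U=V$, whether $U\subset V$, and whether $V=TU$. So the correspondence is a well-defined equivariant isomorphism of the Boolean algebras of clopen sets. Stone duality gives a conjugacy.
\end{proof}

\subsection{Reduction to null systems}

\begin{thm}\label{t.null}
There is a Borel map $X\mapsto X^\sharp$ from $\D_0$ to the null systems in $\D_0$ such that $X$ and $X'$ are conjugate if and only if $X^\sharp$ and $(X')^\sharp$ are conjugate.
\end{thm}

\begin{proof}
By Mycielski's Theorem \cite[19.1]{Ke}, $\T$ contains a Cantor set that freely generates a free abelian group. Choose three Borel injections $r\mapsto\alpha_r$, $r\mapsto b_r$, $r\mapsto c_r$ of $\mathcal M$ into it, with disjoint images. Identify each $H_\sigma$ with a subgroup of $\T$ by sending its basis element $r$ to $b_r$.

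Given $X$, let $\Lambda^\sharp=\bigoplus_{\sigma\in A}\Z\alpha_\sigma$, whose dual is $\T^A$. Let $J$ consist of the elements $\alpha_\sigma$ and $\alpha_\sigma+\alpha_{\sigma'}$ with $\sigma\neq\sigma'$. Define cuts by
\begin{align*}
C_{\alpha_\sigma}&=H_\sigma+\Z\alpha_\sigma,\\
C_{\alpha_\sigma+\alpha_{\sigma'}}&=\{c_r+u+v:(r,u,v)\in M(X),\ r\text{ joins $\sigma$ and $\sigma'$}\}+\Z\alpha_\sigma+\Z\alpha_{\sigma'}.
\end{align*}
Let $X^\sharp$ be the null system defined by $\A(C)$, with the slabs listed in a Borel way. The measures of its cylinder sets are volumes of finite unions of polytopes in finite-dimensional tori. They are Borel in the parameters, so $X^\sharp$ is a Borel function of $X$.

No two elements of $J$ have a common non-zero multiple. By Lemma~\ref{l.cuts}, $\A(C)$ therefore determines $C$. Let $A'$, $H'_\sigma$, $C'$ be the data of $X'$. By Lemma~\ref{l.translate}, $X^\sharp$ and $(X')^\sharp$ are conjugate if and only if $A=A'$ and $C+z=C'$ for some $z=(z_\sigma)\in\T^A$.

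If $X$ and $X'$ are conjugate, we may take for $z$ the element $w$ of Theorem~\ref{t.invariant}. Conversely, suppose that $C+z=C'$. Both $C_{\alpha_\sigma}$ and $C'_{\alpha_\sigma}$ are groups, so they are equal and contain $z_\sigma$. Hence $H_\sigma=H'_\sigma$, and $z_\sigma\in w_\sigma+\Z\alpha_\sigma$ for some $w_\sigma\in H_\sigma$. By independence, a point of $C_{\alpha_\sigma+\alpha_{\sigma'}}$ determines its triple $(r,u,v)$. So $w$ carries $M(X)$ to $M(X')$.

Every label in $L(X)$ is a basis element of some $H_\sigma$ or occurs in $M(X)$. Therefore $L(X)=L(X')$, and Theorem~\ref{t.invariant} applies.
\end{proof}

\subsection{Comparison with graph isomorphism}

We use the fact, due to Hjorth, that orbit relations of abelian Polish groups are \textbf{pinned} \cite[Chapter 17]{Kan}. This means the following. Let such a group act continuously on a Polish space, let $P$ be a forcing, and let $\dot m$ be a $P$-name for a point. If $P\times P$ forces the two copies of $\dot m$ to lie in one orbit, then $P$ forces $\dot m$ to lie in the orbit of a fixed ground model point.

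\begin{thm}\label{t.graphs}
Isomorphism of countable graphs is not Borel reducible to conjugacy on $\D_0$.
\end{thm}

\begin{proof}
Otherwise there is a Borel reduction $h$ of isomorphism of linear orders on $\N$ to conjugacy on $\D_0$. Being a reduction is a $\mathbf\Pi^1_2$ property, so by Shoenfield absoluteness it persists in forcing extensions. Theorem~\ref{t.invariant} holds there as well.

Let $\mathfrak c$ be the cardinality of the continuum in the ground model $V$, and let $\kappa=\mathfrak c^+$. Let $P$ collapse $\kappa$ to $\omega$ with finite conditions, and let $\dot x$ name an order on $\N$ of type $\kappa$.

For mutually generic $G,G'$, the systems $h(x_G)$ and $h(x_{G'})$ are conjugate. So $L(h(x_G))=L(h(x_{G'}))$ belongs to $V[G]\cap V[G']=V$. Thus $P$ forces $L(h(\dot x))$ to equal one fixed set $L\in V$, and $|L|\le\mathfrak c$.

Let $W$ be the extension of $V$ obtained by collapsing $\mathfrak c$ to $\omega$. In $W$, the set $L$ is countable, $\kappa$ is uncountable, and $\Gamma_L$ is an abelian Polish group acting on $2^{I_L}$. By Theorem~\ref{t.invariant} and Hjorth's result, there is $M_0\in W$ such that $P$ forces $M(h(\dot x))$ into the orbit of $M_0$.

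Let $G$ be $P$-generic over $W$, and consider the $\mathbf\Sigma^1_1$ statement
\[
\text{there is a linear order $y$ with $L(h(y))=L$ and $M(h(y))\in\Gamma_LM_0$.}
\]
It holds in $W[G]$, and hence in $W$. For a witness $y\in W$, the systems $h(y)$ and $h(x_G)$ are conjugate in $W[G]$. So $y$ is a well-order of $\N$ of type $\kappa$. This is impossible, because $\kappa$ is uncountable in $W$.
\end{proof}

\begin{cor}
Conjugacy on $\D_0$ is complete analytic, but it lies strictly below conjugacy of Cantor minimal systems in Borel reducibility.
\end{cor}

\begin{proof}
Combine Theorems~\ref{t.dichotomy} and \ref{t.graphs} with the theorem of \cite{DDSWY} that graph isomorphism is Borel reducible to conjugacy of Cantor minimal systems.
\end{proof}

\begin{ques}
Does Theorem~\ref{t.graphs} remain true with $\D$ in place of $\D_0$?
\end{ques}

\section{Regular extensions of a fixed rotation}

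In this section we drop the assumption of dimension zero and show that the regular extensions of any one infinite rotation can encode all models of any other. Fix $\Lambda$ and $\Lambda'$, with duals $Z$ and $Y$. By enumerating $\Lambda'$, we regard $Y$ as a closed subgroup of $\T^\N$, with Haar measure $\nu_Y$.

The idea is to place better and better continuous approximations of a function on $Y$ along a sequence of regions of $Z$. These regions accumulate on a closed null set, and the function can be read off from the resulting discontinuity.

\subsection{Smoothing and independent characters}

For $k\ge1$, $t\in\T^\N$ and $f\in L^\infty(Y)$, define
\[
q_k(t)=\prod_{i\le k}\max\{0,1-2k\|t_i\|\},\qquad
P_kf(t)=\frac{\int_Yf(y)q_k(t-y)\,d\nu_Y(y)}{\int_Yq_k\,d\nu_Y}.
\]
The function $P_k1$ has non-negative Fourier coefficients, so $P_k1\le P_k1(0)=1$. Hence $|P_kf|\le\|f\|_\infty$.

The function $P_kf$ depends only on the first $k$ coordinates. In these it is Lipschitz with constant $L_k\|f\|_\infty$, where $L_k\ge1$ does not depend on $f$. Also, $P_k$ commutes with $\tau_w$ for $w\in Y$.

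\begin{lem}\label{l.limit}
Suppose that $w_k\to w$ in $\T^\N$ and $P_k1(w_k)\to b$ along a subsequence, and let $f\in L^\infty(Y)$. Along this subsequence, the functions $t\mapsto P_kf(t+w_k)$ converge in $L^1(Y)$ to $b\,\tau_{-w}f$ if $w\in Y$, and to $0$ if $w\notin Y$. In particular, $P_kf\to f$ in $L^1(Y)$.
\end{lem}

\begin{proof}
For $t\in Y$ we have $P_kf(t+w_k)=\int f(t+y)\,d\omega_k(y)$, where $\omega_k$ is a positive measure on $Y$ of mass $P_k1(w_k)$. It is carried by the points $y$ with $q_k(w_k-y)>0$, and so eventually by any given neighbourhood of $w$. The claim follows from continuity of translation in $L^1(Y)$.
\end{proof}

Choose $\eta_k>0$ with $\eta_{k+1}\le\eta_k/2$ and $L_k\eta_k\le2^{-k}/100$. Fix an invariant metric on $Z$.

\begin{lem}\label{l.characters}
There are neighbourhoods $V_k$ of $0$ in $Z$, of diameter at most $2^{-k}$, and continuous homomorphisms $h_k=(\xi_k,\chi_k):Z\to\T\times\T^k$ such that
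\begin{itemize}
\item[(a)] $h_k(V_k)$ is $\eta_k$-dense in $\T^{k+1}$;
\item[(b)] $\|h_j\|\le\eta_k$ on $V_k$ for all $j<k$;
\item[(c)] the sequence $(\xi_k(\theta))_k$ is dense in $\T$.
\end{itemize}
\end{lem}

\begin{proof}
We proceed by induction. At step $k$, first choose $V_k$ small enough for (b) and the bound on the diameter.

The group $\Lambda$ is dense in $\T$, and multiplication by a non-zero integer is finite-to-one on it. Let a finite subset of $\Lambda$ and a bound on coefficients be given. Avoiding finitely many values each time, we can successively choose $k+1$ elements of $\Lambda$, the first in a prescribed arc, so that no non-trivial integer combination within the bound lies in the finite set.

Now let the set and the bound grow. By the Riemann--Lebesgue Lemma, the image of normalized Haar measure on $V_k$ under these $k+1$ characters tends weakly to Haar measure on $\T^{k+1}$. This gives (a). Letting the arcs run through a base of $\T$ gives (c).
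\end{proof}

We view $\T^k$ as a subgroup of $\T^\N$ by appending zeros. Let $\varphi:\T\to[0,1]$ be $20$-Lipschitz, equal to $1$ for $\|t\|\le1/20$ and to $0$ for $\|t\|\ge1/10$. For $k\ge m\ge1$ and $f\in L^\infty(Y)$, define functions on $Z$ by
\[
\Psi_{m,k}=\varphi(\xi_k-\tfrac12)\prod_{m\le j<k}\varphi(\xi_j),\qquad
\Phi_mf=\sum_{k\ge m}\Psi_{m,k}\cdot(P_kf)\circ\chi_k .
\]
At each point, at most one term of the sum is non-zero. So $\Phi_m$ is a positive linear contraction. The sum is locally finite, and hence continuous, off the closed set
\[
N_m=\{x:\|\xi_j(x)\|\le1/10\text{ for all }j\ge m\}.
\]
Put $N=\bigcup_mN_m$. For $n\ne0$, property (c) gives $\|\xi_j(n\theta)\|>1/5$ for infinitely many $j$. Therefore
\begin{equation}\label{e.disjoint}
N\cap(N+n\theta)=\emptyset\qquad(n\neq0),
\end{equation}
and in particular $\nu(N)=0$. Finally, for $m'>m$ we have
\begin{equation}\label{e.tail}
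\Phi_mf=g+g'\,\Phi_{m'}f\qquad\text{with }g,g'\in C(Z),\quad0\le g'\le1 .
\end{equation}

For an algebra $\A$ on $Y$, let $\Phi(\A)$ be the algebra on $Z$ generated by $C(Z)$ and all $\Phi_mf$ with $m\ge1$ and $f\in\A$.

\subsection{The reduction}

\begin{prop}\label{p.transfer}
Let $\A,\A'$ be algebras on $Y$ that contain non-constant functions. Then $\tau_w\A=\A'$ for some $w\in Y$ if and only if $\tau_z\Phi(\A)=\Phi(\A')$ for some $z\in Z$.
\end{prop}

\begin{proof}
($\Rightarrow$) Using (a), choose $v_k\in V_k$ successively so that $h_k(v_1+\dots+v_k)$ is within $\eta_k$ of $(0,w_1,\dots,w_k)$. Put $z=\sum_kv_k$. By (b), $h_k(z)$ is within $2\eta_k$ of this point for every $k$.

Let $f\in\A$. At any point, the $k$-th terms of $\tau_z\Phi_mf$ and $\Phi_m\tau_wf$ differ by at most
\[
\Big(40\sum_{j\ge m}\eta_j+2L_k\eta_k\Big)\|f\|_\infty ,
\]
and at most two values of $k$ contribute. Hence $\|\tau_z\Phi_mf-\Phi_m\tau_wf\|_\infty\to0$ as $m\to\infty$. Letting $m'\to\infty$ in \eqref{e.tail}, we see that $\tau_z\Phi_mf\in\Phi(\A')$ for every $m$. So $\tau_z\Phi(\A)\subset\Phi(\A')$. The same argument with $-z$ and $-w$ gives equality.

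\medskip
($\Leftarrow$) For $t\in Y$, choose $y_k(t)\in V_k$ such that $h_k(y_k(t))$ is within $\eta_k$ of $(\frac12,t_1,\dots,t_k)$. By (b) we have $\Psi_{1,k}(y_k(t))=1$. Thus, for $f\in L^\infty(Y)$, the function $\Phi_1f$ is continuous at $y_k(t)$, and
\begin{equation}\label{e.test}
\Phi_1f(y_k(t))=P_kf(t)+o(1).
\end{equation}
Here and below, $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $t\in Y$.

By \eqref{e.test}, $\Phi_11(y_k(0))\to1$. On the other hand, $\Phi_11$ vanishes near any point of $V_k$ at which $\xi_k$ is within $\eta_k$ of $1/4$. So $\Phi_11$ has positive essential oscillation at $0$. Every element of $\Phi(\A')$ has zero essential oscillation at each point outside $N+\Z\theta$. As $\tau_z\Phi_11\in\Phi(\A')$, it follows that $z\in N+\Z\theta$. Subtracting a multiple of $\theta$, we may assume that $z\in N$.

Put $w_k=\chi_k(z)$. Pass to a subsequence along which $w_k\to w\in\T^\N$, $P_k1(w_k)\to b$, and $P_k1(-w_k)$ converges.

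Let $f\in\A$ and $\ep>0$. The function $\tau_z\Phi_1f$ is within $\ep$ of a polynomial in the generators of $\Phi(\A')$ and their $\theta$-translates. By \eqref{e.disjoint}, translates by $n\theta$ with $n\ne0$ are continuous near $z$. By \eqref{e.tail}, we may assume that the only variables that are not continuous near $z$ are $\Phi_mf_1',\dots,\Phi_mf'_s$, where $f_i'\in\A'$ and $m$ is so large that $z\in N_m$. Let $Q$ be the real polynomial in $s$ variables obtained by replacing all the other variables by their values at $z$.

Consider the point $x=z+y_k(t)$, for large $k$. For $m\le j<k$ we have $\|\xi_j(x)\|\le1/10+\eta_k$, while $\|\xi_k(x)-\frac12\|\le1/10+\eta_k$. So $x\notin N_m$, and only the $k$-th term of $\Phi_mf'_i(x)$ can be non-zero. By the Lipschitz bounds,
\[
\Phi_mf'_i(x)=a\,P_kf'_i(t+w_k)+o(1),\qquad\text{where }a=\prod_{j\ge m}\varphi(\xi_j(z)).
\]
All the functions involved are continuous at $x$, so the bound $\ep$ on the essential supremum holds at $x$ itself. Since $x\to z$, together with \eqref{e.test} we obtain
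\[
\sup_{t\in Y}\big|P_kf(t)-Q\big(aP_kf'_1(t+w_k),\dots,aP_kf'_s(t+w_k)\big)\big|\le\ep+o(1).
\]

Now apply Lemma~\ref{l.limit}. If $w\notin Y$, then $f$ is within $\ep$ of the constant $Q(0)$. As $f$ and $\ep$ are arbitrary, $\A$ would consist of constants. Hence $w\in Y$, and
\[
\big\|f-Q(ab\,\tau_{-w}f'_1,\dots,ab\,\tau_{-w}f'_s)\big\|_\infty\le\ep .
\]
This proves that $\tau_w\A\subset\A'$. Since $-z\in N$ and $\chi_k(-z)\to-w$ along the same subsequence, the argument also gives $\tau_{-w}\A'\subset\A$.
\end{proof}

We can now prove the main result of the section.

\begin{thm}\label{t.universal}
For all countably infinite subgroups $\Lambda,\Lambda'$ of $\T$, conjugacy on $\D(\Lambda')$ is Borel reducible to conjugacy on $\R(\Lambda)$.
\end{thm}

\begin{proof}
Given $X\in\D(\Lambda')$, choose a model $F$ on $Y$ in a Borel way, as in Lemma~\ref{l.translate}. Take the rational polynomials in the $\theta$-translates of its entries, where $\theta$ now refers to $Y$, and truncate them to $[0,1]$. This gives a sequence $(g_i)$, Borel in $F$, that is dense in $\{f\in\A_F:0\le f\le1\}$.

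Let $\widetilde F$ list the functions $\Phi_mg_i$, together with a fixed sequence of continuous functions $Z\to[0,1]$ generating $C(Z)$. Then $\widetilde F$ is a Borel function of $X$, and $\A_{\widetilde F}=\Phi(\A_F)$. By Lemma~\ref{l.regular}, $X_{\widetilde F}\in\R(\Lambda)$. By Lemma~\ref{l.translate} and Proposition~\ref{p.transfer}, the map $X\mapsto X_{\widetilde F}$ is a reduction.
\end{proof}

\begin{cor}\label{c.general}
For every countably infinite subgroup $\Lambda$ of $\T$, conjugacy on $\R(\Lambda)$ is complete analytic and is not classifiable by countable structures.
\end{cor}

\begin{proof}
The first assertion follows from Theorems~\ref{t.dichotomy} and \ref{t.universal} with $\Lambda'=\Q/\Z$.

For the second, recall that equality modulo $c_0$ on $\mathbb R^\N$ is not classifiable by countable structures, by Hjorth's turbulence theorem \cite{Hj}. It reduces to equality modulo $c_0$ on $[0,1]^\N$ through the map
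\[
(x_n)_n\mapsto\big(\min\{1,\max\{0,x_n-j\}\}\big)_{n\in\N,\,j\in\Z}.
\]
By Theorem~\ref{t.universal}, it is enough to reduce the latter relation to conjugacy on $\D(\Z\alpha)$ for one irrational $\alpha$. Here the dual group is $\T$, and $\theta=\alpha$.

For $a\in[0,1]^\N$, define $g_a:\T\to[0,1]$ as follows. On the interval $[2^{-k-1},2^{-k}]$, $k\ge1$, it is the tent function of height $1$ that vanishes at both ends and has its peak at relative position $(1+a_k)/3$. Elsewhere $g_a=0$. Its only discontinuity is at $0$. Let $\A_a$ be the algebra generated by $C(\T)$ and $g_a$. By Lemma~\ref{l.regular} it defines a system in $\D(\Z\alpha)$, which is Borel in $a$.

If $a-b\in c_0$, then $g_a-g_b$ is continuous, so $\A_a=\A_b$. Conversely, let $\tau_z\A_a=\A_b$. Comparing discontinuities gives $z\in\Z\alpha$, and so $g_a\in\A_b$. Hence, for each $\ep>0$, the function $g_a$ is within $\ep$ of a real polynomial in $g_b$ on some punctured neighbourhood of $0$.

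Write $s=(1+a_k)/3$ and $u=(1+b_k)/3$. In the $k$-th interval, $g_b$ equals $1/2$ at both relative positions $u/2$ and $(1+u)/2$. The values of $g_a$ at these two points differ by
\[
\frac{|u-s|}{2s(1-s)}\ge\frac23|a_k-b_k| .
\]
For large $k$ this difference is at most $2\ep$. Therefore $a-b\in c_0$.
\end{proof}

The proof of Theorem~\ref{t.universal} produces regular systems, but does not show that they are tame. This leaves the following problem.

\begin{ques}
Let $\alpha$ be irrational. Is conjugacy Borel on the null systems, or on the tame systems, in $\D(\Z\alpha)$?
\end{ques}

\end{document}
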